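\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator{\rea}{Re}
\DeclareMathOperator{\ima}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Short proofs for the 3D magnetic NLS]{Short proofs for the 3D nonlinear Schr\"odinger equation with a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Dinh's theorems on the focusing nonlinear Schr\"odinger equation in $\R^3$ with a constant magnetic field. First, we obtain the criteria for global existence and blow-up from the fact that the $L^{\alpha+2}$ norm of a solution cannot cross a certain level. At the mass-energy threshold this shows more than was known: large-gradient solutions always blow up in finite time. Next, we prove the existence and orbital stability of normalized standing waves. The point is that, by the arithmetic-geometric mean inequality, their minimizing sequences are optimizing sequences for a homogeneous Sobolev inequality. Neither subadditivity nor the Br\'ezis--Lieb lemma is needed. Finally, the same Sobolev inequality gives the existence and the strong instability of ground states.
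\end{abstract}

\maketitle

\section{Introduction}\label{S1}

We consider the Cauchy problem
\begin{equation}\label{NLS}
i\partial_t u+(\nabla+iA)^2u=-|u|^\alpha u,\qquad u|_{t=0}=u_0,\qquad (t,x)\in\R^+\times\R^3,
\end{equation}
where $0<\alpha<4$ and $A(x)=\frac b2(-x_2,x_1,0)$ with $b\ne0$.

Esteban and Lions \cite{EL} constructed standing waves for \eqref{NLS}. Cazenave and Esteban \cite{CE} developed the local theory and proved stability for $\alpha<\frac43$. Blow-up criteria were found by Gon\c calves Ribeiro \cite{Ribeiro} and by Kieffer and Loss \cite{KL}. Dinh \cite{Dinh} then proved seven theorems, aimed mainly at the range $\alpha\ge\frac43$. They fall into three groups:
\begin{itemize}
\item global existence and blow-up below, at and above the mass-energy threshold (Theorems 1.8, 1.9 and 1.10, in the numbering of the arXiv version);
\item existence and orbital stability of normalized standing waves (Theorems 1.12 and 1.14);
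\item existence and strong instability of ground states (Theorems 1.16 and 1.17).
\end{itemize}
None is singled out in \cite{Dinh} as the main one, so we prove all seven. One of them contains a misprinted constant, which has to be corrected (Remark \ref{rem-above}). No result proved in \cite{Dinh} is used. Apart from textbook analysis, we rely only on Proposition \ref{prop-cauchy} and on the classical inequalities recalled in Section \ref{S2}.

\subsection{Global existence and finite time blow-up}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, and put $\rho=(x_1^2+x_2^2)^{1/2}$, $p=\alpha+2$ and $\beta=\frac{3\alpha}4$. The mass and the energy are
\[
M(f)=\|f\|_2^2,\qquad 2E=X_A-N,\qquad\text{where}\quad X_A(f)=\|(\nabla+iA)f\|_2^2,\quad N(f)=\tfrac2p\|f\|_p^p .
\]
The energy space $H^1_A$ has squared norm $X_A+M$. The space $\Sigma_A$ has squared norm $X_A+M+F$, where $F(f)=\|xf\|_2^2$. Since $|A|\lesssim|x|$, it coincides with $\{f\in H^1:xf\in L^2\}$, with equivalent norms. On $\Sigma_A$ we define
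\[
X(f)=\|\nabla f\|_2^2,\quad Y(f)=\tfrac{b^2}4\|\rho f\|_2^2,\quad
P(f)=\ima\!\int\bar f\,x\cdot\nabla f,\quad R(f)=\ima\!\int\bar f\,(x_1\partial_2-x_2\partial_1)f .
\]
Expanding the square gives $X_A=X+bR+Y$. We also set
\begin{equation}\label{def-H}
2E_0=X+Y-N,\qquad H=X-Y-\beta N=2E_0-2Y-(\beta-1)N .
\end{equation}

\begin{proposition}[\cite{CE,Ribeiro,KL}]\label{prop-cauchy}
For each $u_0\in H^1_A$, problem \eqref{NLS} has a unique maximal solution $u\in C([0,T^*),H^1_A)$. It conserves $M$ and $E$, and $X_A(u(t))\to\infty$ as $t\nearrow T^*$ if $T^*<\infty$. If $u_0\in\Sigma_A$, then $u(t)\in\Sigma_A$ for all $t$, the quantities $R$ and $E_0$ are conserved, and $F(u(t))$ is a $C^2$ function of $t$ with
\begin{equation}\label{virial}
\tfrac{d}{dt}F(u)=4P(u),\qquad \tfrac{d^2}{dt^2}F(u)=8H(u).
\end{equation}
\end{proposition}

We use two consequences. If $N(u(t))$ stays bounded, then so does $X_A=2E+N$, and $T^*=\infty$. If $H(u(t))\le-\delta<0$ for all $t$, then $T^*<\infty$ because $F\ge0$; this is Glassey's argument \cite{Glassey}.

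Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{\alpha+1}$. For $\alpha>\frac43$ put $\sigma=\frac{4-\alpha}{3\alpha-4}$ and $2E^0(Q)=X(Q)-N(Q)$.

\begin{theorem}\label{theo-below}
Let $\frac43<\alpha<4$, and let $u_0\in\Sigma_A$ satisfy $E_0(u_0)M(u_0)^\sigma\le E^0(Q)M(Q)^\sigma$. Then
\[
\|\nabla u(t)\|_2\|u(t)\|_2^\sigma-\|\nabla Q\|_2\|Q\|_2^\sigma
\]
is nonzero and has constant sign on $[0,T^*)$. If it is negative, then $T^*=\infty$. If it is positive, then $T^*<\infty$.
\end{theorem}

\begin{remark}
This contains \cite[Theorems 1.8 and 1.9]{Dinh}. Strictly below the threshold the argument is essentially the usual one \cite{HR}. At the threshold, \cite{Dinh} uses concentration-compactness to show that a large-gradient solution either blows up or approaches a soliton profile along a sequence $t_n\to\infty$. We replace that analysis by the uncertainty principle, and the second alternative disappears.
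\end{remark}

\begin{theorem}\label{theo-above}
Let $\frac43<\alpha<4$, and let $u_0\in\Sigma_A$ satisfy $N(u_0)M(u_0)^\sigma>N(Q)M(Q)^\sigma$, $P(u_0)\le0$ and
\begin{equation}\label{cond-above}
\Big(E_0(u_0)-\frac{(4P(u_0))^2}{32F(u_0)}\Big)M(u_0)^\sigma\le E^0(Q)M(Q)^\sigma .
\end{equation}
Then $T^*<\infty$.
\end{theorem}

\begin{remark}\label{rem-above}
The statement of \cite[Theorem 1.10]{Dinh} has $8$ in place of $32$, but its proof uses \eqref{cond-above}. With $8$ the statement is false, as we show in Remark \ref{rem-counter}. The criterion and the idea of proving that $\sqrt F$ is concave are due to Duyckaerts and Roudenko \cite{DR}. Our proof omits their auxiliary convex function and its minimization.
\end{remark}

\subsection{Normalized standing waves}
The function $e^{i\omega t}\phi$ solves \eqref{NLS} when
\begin{equation}\label{ell}
-(\nabla+iA)^2\phi+\omega\phi=|\phi|^\alpha\phi .
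\end{equation}
For $c>0$ and $0<m\le\infty$, let $D(m)=\{f\in H^1_A:X_A(f)\le m\}$ and
\[
I^m(c)=\inf\{E(f):f\in D(m),\ M(f)=c\}.
\]
Let $\Mcal^m(c)$ be the set of minimizers. With $C_{\rm opt}$ the Gagliardo--Nirenberg constant in \eqref{GN}, define for finite $m$
\[
c_0(m)=\min\Big\{\frac{m}{4|b|},\ \big(2C_{\rm opt}m^{\beta-1}\big)^{-\frac4{4-\alpha}}\Big\}.
\]

\begin{theorem}\label{theo-norm}
Assume one of the following:
\begin{itemize}
\item[\rm(a)] $m=\infty$, and either $\alpha<\frac43$ and $c>0$, or $\alpha=\frac43$ and $0<c<M(Q)$;
\item[\rm(b)] $\frac43<\alpha<4$, $0<m<\infty$ and $0<c<c_0(m)$.
\end{itemize}
Then $\Mcal=\Mcal^m(c)$ is not empty, and each $\phi\in\Mcal$ solves \eqref{ell} for some $\omega>-|b|$. In case {\rm(b)},
\begin{equation}\label{est-omega}
\Mcal\subset D(m/2),\qquad \omega\le-|b|\Big(1-C_{\rm opt}\,c^{\frac{4-\alpha}4}m^{\frac{3\alpha-4}4}\Big).
\end{equation}
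Moreover, $\Mcal$ is orbitally stable: for each $\varepsilon>0$ there is $\delta>0$ such that $\dist_{H^1_A}(u_0,\Mcal)\le\delta$ implies $T^*=\infty$ and $\dist_{H^1_A}(u(t),\Mcal)\le\varepsilon$ for all $t\ge0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorems 1.12 and 1.14]{Dinh}; the case $\alpha<\frac43$ is from \cite{EL,CE}. The local problem (b) was introduced in \cite{BBJV} for a partial confinement. In \cite{BBJV,Dinh}, a minimizing sequence is split by the Br\'ezis--Lieb lemma, and the splitting is excluded by a strict subadditivity argument. In case (b) this needs care, because a rescaled piece may leave $D(m)$. The alternative route of Song and Hajaiej \cite{SH} for the partial confinement goes through uniqueness, non-degeneracy and a dimension reduction. The recent magnetic results of \cite{AGLM} assume a confining electric potential.

We use none of these tools. Lemma \ref{lem-reduce} shows in a few lines that minimizing sequences are optimizing sequences for a homogeneous inequality, and Lemma \ref{lem-compact} shows that those are compact. The closest antecedent of Lemma \ref{lem-reduce} known to us is the theorem of Dovetta, Serra and Tilli \cite{DST} that energy minimizers are action ground states. Our lemma is a version of it that applies to sequences, before a minimizer is known to exist, and that allows the constraint $D(m)$.
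\end{remark}

\subsection{Ground state standing waves}
For $\omega>-|b|$ put
\[
\|f\|_\omega^2=X_A(f)+\omega M(f),\qquad S_\omega=E+\tfrac\omega2M,\qquad K_\omega(f)=\|f\|_\omega^2-\|f\|_p^p .
\]
A ground state is a minimizer of $S_\omega$ among the nonzero solutions of \eqref{ell} in $H^1_A$. The set of ground states is denoted by $\Gc(\omega)$.

\begin{theorem}\label{theo-ground}
Let $0<\alpha<4$ and $\omega>-|b|$. Then $\Gc(\omega)$ is not empty, and it equals the set of minimizers of $S_\omega$ on $\{f\in H^1_A\setminus\{0\}:K_\omega(f)=0\}$.
\end{theorem}

\begin{theorem}\label{theo-insta}
Let $\frac43<\alpha<4$, $\omega>-|b|$ and $\phi\in\Gc(\omega)$. Write $f^\lambda(x)=\lambda^{3/2}f(\lambda x)$. Then $\phi\in\Sigma_A$. If $\partial_\lambda^2S_\omega(\phi^\lambda)|_{\lambda=1}\le0$, then for every $\lambda>1$ the solution with data $\phi^\lambda$ blows up in finite time. Since $\phi^\lambda\to\phi$ in $\Sigma_A$ as $\lambda\to1$, the standing wave $e^{i\omega t}\phi$ is strongly unstable.
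\end{theorem}

\begin{remark}
These are \cite[Theorems 1.16 and 1.17]{Dinh}. The instability proof there adapts that of Ohta \cite{Ohta} for the harmonic potential. Like Ohta, we use the $L^p$ norm as a barrier, rescale to reach it, and apply Taylor's formula to $s^\beta$. In \cite{Ohta,Dinh}, however, $H<0$ is an additional condition. It has to be verified initially and propagated in time, and the key estimate is proved case by case. Lemma \ref{lem-key} shows by one computation that $H<0$ is automatic. We also do without the $L^\infty$ bounds, elliptic regularity and exponential decay used in \cite{Dinh}.
\end{remark}

Section \ref{S2} contains the compactness lemma. Theorems \ref{theo-below} and \ref{theo-above} are proved in Section \ref{S3}, Theorem \ref{theo-norm} in Section \ref{S4}, and Theorems \ref{theo-ground} and \ref{theo-insta} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

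The sharp Gagliardo--Nirenberg inequality \cite{Weinstein} states that, for $f\in H^1$,
\begin{equation}\label{GN}
\|f\|_p^p\le C_{\rm opt}X(f)^\beta M(f)^{1-\frac\alpha4},
\end{equation}
with equality at $Q$. Pohozaev's identity gives $X(Q)=\beta N(Q)$. By the diamagnetic inequality $|\nabla|f||\le|(\nabla+iA)f|$ (see \cite[Theorem 7.21]{LL}), inequality \eqref{GN} also holds on $H^1_A$ with $X_A$ in place of $X$. The lowest Landau level is $|b|$ (see \cite{AHS}), that is,
\begin{equation}\label{landau}
X_A(f)\ge|b|M(f).
\end{equation}
Hence for $\omega>-|b|$ the norm $\|\cdot\|_\omega$ is equivalent to that of $H^1_A$. We write $\scal{\cdot,\cdot}_\omega$ for its real inner product. The magnetic translations
\[
\tau_yf(x)=e^{iA(y)\cdot x}f(x+y)
\]
preserve $X_A$, $M$ and $N$, and $\tau_y^{-1}=\tau_{-y}$. Since $A$ is locally bounded, $H^1_A$ embeds compactly in $L^p_{\rm loc}$.

The next lemma is the only compactness argument in the paper. Its second part is standard for Palais--Smale sequences (compare \cite{Lions} and \cite[Lemma 2.1]{SH}). The first part makes Ekeland's principle and Lagrange multipliers unnecessary.

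\begin{lemma}\label{lem-compact}
Let $\omega>-|b|$ and $\ell>0$ be such that
\begin{equation}\label{sob}
\ell^\alpha\|g\|_p^2\le\|g\|_\omega^2\qquad\text{for all }g\in H^1_A,
\end{equation}
and let $(f_n)\subset H^1_A$ satisfy
\begin{equation}\label{opt}
\|f_n\|_p\to\ell,\qquad\|f_n\|_\omega^2\to\ell^p .
\end{equation}
\begin{itemize}
\item[\rm(1)] For every $h\in H^1_A$ we have $\scal{f_n,h}_\omega-\rea\int|f_n|^\alpha f_n\bar h\to0$. In particular, any $f$ with $\|f\|_\omega^2=\|f\|_p^p=\ell^p$ solves \eqref{ell}.
\item[\rm(2)] There are $y_n\in\R^3$ such that a subsequence of $\tau_{y_n}f_n$ converges strongly in $H^1_A$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\kappa_n=(\ell/\|f_n\|_p)^\alpha\to1$, and consider the symmetric real bilinear form
\[
B_n(g,h)=\scal{g,h}_\omega-\kappa_n\rea\int|f_n|^\alpha g\bar h .
\]
By H\"older's inequality and \eqref{sob}, $0\le B_n(g,g)\le\|g\|_\omega^2$. By \eqref{opt}, $B_n(f_n,f_n)\to0$. The Cauchy--Schwarz inequality for $B_n$ then gives $B_n(f_n,h)\to0$. For the last assertion take $f_n=f$.

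(2) Apply Sobolev's inequality to $|f_n|$ on each cube $y+[0,1]^3$, $y\in\Z^3$, and sum. With the diamagnetic inequality this gives
\[
\|f_n\|_p^p\le C\|f_n\|_\omega^2\,\sup_{y\in\Z^3}\|\tau_yf_n\|_{L^p([0,1]^3)}^\alpha .
\]
So, after replacing $f_n$ by a suitable $\tau_{y_n}f_n$ and passing to a subsequence, $f_n$ converges weakly in $H^1_A$ and almost everywhere to some $f\ne0$. The sequence $|f_n|^\alpha f_n$ is bounded in $L^{p'}$, so it converges weakly there to $|f|^\alpha f$. Part (1) with $h=f$, together with \eqref{sob}, gives
\[
\|f\|_p^p=\|f\|_\omega^2\ge\ell^\alpha\|f\|_p^2 .
\]
Thus $\|f\|_p\ge\ell$ and $\|f\|_\omega^2\ge\ell^p=\lim\|f_n\|_\omega^2$. The convergence is therefore strong.
\end{proof}

\section{Global existence and finite time blow-up}\label{S3}

In this section $\frac43<\alpha<4$, so that $\beta>1$. We may assume $c=M(u_0)>0$. Put
\[
N_*=N(Q)\big(M(Q)/c\big)^\sigma,\qquad X_*=\beta N_*,\qquad e_*=X_*-N_*=(\beta-1)N_* .
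\]
The thresholds for the gradient and for the energy then read $X=X_*$ and $2E_0=e_*$. Since $\sigma(\beta-1)=1-\frac\alpha4$, for functions of mass $c$ inequality \eqref{GN} becomes
\begin{equation}\label{GN-c}
N/N_*\le(X/X_*)^\beta .
\end{equation}
If $N=N_*$, then $X\ge X_*$, and so $2E_0\ge e_*+Y>e_*$. Hence, for $f\in\Sigma_A$ of mass $c$,
\begin{equation}\label{barrier}
2E_0(f)\le e_*\quad\Longrightarrow\quad N(f)\ne N_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo-below}]
All functionals are evaluated at $u(t)$. By \eqref{barrier} and continuity, $N-N_*$ is nonzero and has constant sign. The bound $2E_0\le e_*$ gives
\begin{equation}\label{XN}
X-X_*\le N-N_* .
\end{equation}
If $N<N_*$, then $X<X_*$ by \eqref{XN}, and $T^*=\infty$ because $N$ is bounded.

If $N>N_*$, then $X>X_*$ by \eqref{GN-c}. Integration by parts gives the uncertainty principle
\[
c=-\rea\int\bar u\,(x_1\partial_1+x_2\partial_2)u\le\|\rho u\|_2\|\nabla u\|_2 ,
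\]
that is, $4XY\ge b^2c^2$. By \eqref{def-H} and \eqref{XN},
\[
-H\ge2Y+(\beta-1)(N-N_*)\ge\frac{b^2c^2}{2X}+(\beta-1)(X-X_*).
\]
The right-hand side has a positive minimum over $X\in[X_*,\infty)$. Hence $T^*<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-above}]
Put $z(t)=\sqrt{F(u(t))}$ and $W=2E_0-P^2/F$. By \eqref{virial}, $W=2E_0(u_0)-\frac14z'^2$ along the flow. The hypotheses say that $N>N_*$, $z'\le0$ and $W\le e_*$ at $t=0$.

As in \cite{Banica,DR}, we remove a quadratic phase. For $\theta=P/(2F)$, the function $e^{-i\theta|x|^2}u$ has the same $M$ and $N$ as $u$, and
\[
2E_0\big(e^{-i\theta|x|^2}u\big)=2E_0(u)-4\theta P+4\theta^2F=W .
\]
By \eqref{barrier}, $N\ne N_*$ whenever $W\le e_*$. By \eqref{virial} and \eqref{def-H},
\[
zz''=4H-z'^2=4\big(W-2Y-(\beta-1)N\big),
\]
which is negative whenever $W\le e_*$ and $N>N_*$. In particular $z''(0)<0$.

Suppose that $z''$ has a first zero $t_0$. On $[0,t_0]$ we have $z'\le z'(0)\le0$, hence $W\le e_*$, hence $N\ne N_*$, and so $N>N_*$ by continuity. This gives $z''(t_0)<0$, a contradiction. Thus $z$ is positive and strictly concave on $[0,T^*)$ with $z'(0)\le0$, which forces $T^*<\infty$.
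\end{proof}

\begin{remark}\label{rem-counter}
We show that $32$ cannot be replaced by $8$ in \eqref{cond-above}, even for data with $2E_0\ge e_*$. This remark is not used elsewhere.

Oddness in $x_3$ is preserved by the flow. Apply \eqref{GN} to $f\mathbf 1_{\{x_3>0\}}$ for an odd $f$. This gives \eqref{GN-c} with $\kappa N_*$ and $\kappa X_*$ in place of $N_*$ and $X_*$, where $\kappa=2^{1+\sigma}$. As in the proof of Theorem \ref{theo-below}, odd data with $2E_0\le\kappa e_*$ and $N<\kappa N_*$ are therefore global.

Let $e_3=(0,0,1)$ and $q=Q^\mu(\cdot-de_3)-Q^\mu(\cdot+de_3)$. As $d\to\infty$, with thresholds computed from the mass of $q$, we have $N/N_*\to\kappa\mu^{2\beta}$ and $X/X_*\to\kappa\mu^2$. For $\mu$ slightly below $1$ and $d$ large, it follows that $N_*<N<\kappa N_*$ and $X-N<\kappa e_*$. The scaling $v=\lambda^{2/\alpha}q(\lambda\,\cdot)$ preserves $N/N_*$ and $X/X_*$, and $Y/X\to0$ as $\lambda\to\infty$. For large $\lambda$ we obtain a real odd $v$ with $N(v)>N_*$ whose solution is global.

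By Galilean invariance in $x_3$, the data $u_0=e^{-i\xi x_3}v(\cdot-Le_3)$ with $\xi,L>0$ are also global. With $c=M(v)$, they satisfy
\[
N(u_0)>N_*,\qquad P(u_0)=-c\xi L,\qquad F(u_0)=cL^2+F(v),\qquad E_0(u_0)=E_0(v)+\tfrac12c\xi^2 .
\]
Hence $E_0-(4P)^2/(8F)\to E_0(v)-\frac32c\xi^2$ as $L\to\infty$. Taking $\xi$ large and then $L$ large, all the hypotheses hold with $8$ in place of $32$, and yet $T^*=\infty$.
\end{remark}

\section{Existence and stability of normalized standing waves}\label{S4}

We assume (a) or (b) and write $I=I^m(c)$. In case (b), inequality \eqref{GN} and the choice of $c_0$ give, for $f\in D(m)$ with $M(f)\le c_0$,
\begin{equation}\label{small}
\|f\|_p^p\le C_{\rm opt}M(f)^{1-\frac\alpha4}m^{\beta-1}X_A(f)\le\tfrac12X_A(f),\qquad\text{hence}\quad X_A(f)\le4E(f).
\end{equation}
In case (a), \eqref{GN} gives $2E\ge\big(1-(M/M(Q))^{2/3}\big)X_A$ if $\alpha=\frac43$, and $2E\ge X_A-CM^{1-\alpha/4}X_A^\beta$ with $\beta<1$ if $\alpha<\frac43$. So in every case, for functions in $D(m)$ with mass close to $c$, the energy is bounded below, and an upper bound on $E$ gives an upper bound on $X_A$.

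We also need the inequality
\begin{equation}\label{binding}
2I<|b|c,
\end{equation}
which we check with the trial function of \cite{BBJV,Dinh}. Take a real $h\in C_0^\infty(\R)$ with $\int h^2=c$, and put
\[
g_\lambda(x)=\big(\tfrac{|b|}{2\pi}\big)^{1/2}e^{-|b|\rho^2/4}\,\lambda^{1/2}h(\lambda x_3).
\]
Then $M(g_\lambda)=c$, $X_A(g_\lambda)=|b|c+\lambda^2\int h'^2$ and $N(g_\lambda)=C\lambda^{\alpha/2}$ with $C>0$. Since $|b|c<m$ and $\alpha<4$, for small $\lambda$ we have $g_\lambda\in D(m)$ and $2E(g_\lambda)<|b|c$.

\begin{lemma}\label{lem-reduce}
Let $f_n\in D(m)$ satisfy $M(f_n)\to c$ and $E(f_n)\to I$. Then there are $\omega>-|b|$ and $\ell>0$ such that \eqref{sob} holds and a subsequence satisfies \eqref{opt}.
\end{lemma}

\begin{proof}
The sequence is bounded in $H^1_A$, so along a subsequence $\|f_n\|_p\to\ell$ and $X_A(f_n)\to2I+\frac2p\ell^p$. By \eqref{landau} and \eqref{binding}, $\ell>0$. Define $\omega$ by
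\[
\omega c=\tfrac\alpha p\ell^p-2I .
\]
Then \eqref{opt} holds, and $\omega>-|b|$ by \eqref{binding}.

Inequality \eqref{sob} is homogeneous. Multiplying $g\neq 0$ by a constant, we may assume that either $M(g)=c$ and $X_A(g)\le m$, or $M(g)<c$ and $X_A(g)=m$. In the first case $E(g)\ge I$. Since $\frac2p+\frac\alpha p=1$, the weighted arithmetic-geometric mean inequality gives
\[
\|g\|_\omega^2=2E(g)+\omega c+\tfrac2p\|g\|_p^p\ \ge\ \tfrac\alpha p\ell^p+\tfrac2p\|g\|_p^p\ \ge\ \ell^\alpha\|g\|_p^2 .
\]
The second case occurs only under (b). There $\ell^p$ and $\|g\|_p^p$ are both at most $m/2$ by \eqref{small}, and so
\[
\|g\|_\omega^2\ge m-|b|c\ge m/2\ge\ell^\alpha\|g\|_p^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-norm}]
\textbf{Step 1. Minimizers.} Let $(f_n)$ be as in Lemma \ref{lem-reduce}. By Lemma \ref{lem-compact}(2), a subsequence of magnetic translates converges strongly in $H^1_A$, and its limit belongs to $\Mcal$. In particular $\Mcal\ne\emptyset$. Since $\Mcal$ is invariant under magnetic translations, we also get
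\begin{equation}\label{dist}
\liminf_{n\to\infty}\dist_{H^1_A}(f_n,\Mcal)=0 .
\end{equation}
If $\phi\in\Mcal$, then Lemmas \ref{lem-reduce} and \ref{lem-compact}(1), applied to $f_n=\phi$, show that $\phi$ solves \eqref{ell} with some $\omega>-|b|$.

In case (b), \eqref{small} and \eqref{binding} give $X_A(\phi)\le4I<2|b|c<m/2$. With $\eta=C_{\rm opt}c^{1-\alpha/4}m^{\beta-1}\le\frac12$, the equation, \eqref{small} and \eqref{landau} give
\[
\omega c=\|\phi\|_p^p-X_A(\phi)\le-(1-\eta)X_A(\phi)\le-(1-\eta)|b|c .
\]
This proves \eqref{est-omega}.

\textbf{Step 2. Stability.} We argue as in \cite{CL,CE}. Let $u_n$ be solutions with $\dist_{H^1_A}(u_n(0),\Mcal)\to0$. Since $\Mcal$ is bounded, their conserved masses and energies tend to $c$ and $I$.

For large $n$, the solution $u_n$ is global and stays in $D(m)$. In case (a) this follows from the bound on $X_A$ noted above. In case (b), $X_A(u_n(0))<m$, and \eqref{small} gives $X_A(u_n(t))\le4E(u_n)<m/2$ as long as $X_A(u_n(t))\le m$. So the value $m$ is never reached.

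If stability failed, we could choose such $u_n$ and times $t_n$ with $\dist_{H^1_A}(u_n(t_n),\Mcal)>\varepsilon$ for a fixed $\varepsilon>0$. This contradicts \eqref{dist} for $f_n=u_n(t_n)$.
\end{proof}

\section{Existence and instability of ground state standing waves}\label{S5}

Fix $\omega>-|b|$, and let $\ell$ be the largest number for which \eqref{sob} holds. It is positive by Sobolev's inequality.

\begin{proof}[Proof of Theorem \ref{theo-ground}]
By the choice of $\ell$ there is a sequence satisfying \eqref{opt}. Lemma \ref{lem-compact} gives a solution $\phi$ of \eqref{ell} with $\|\phi\|_p=\ell$.

Every nonzero solution satisfies $K_\omega=0$. If $f\ne0$ and $K_\omega(f)=0$, then \eqref{sob} gives $\|f\|_p\ge\ell$, and $S_\omega(f)=\frac\alpha{2p}\|f\|_p^p$. So both minimization problems have the value $\frac{\alpha}{2p}\ell^p$. The minimizers on $\{K_\omega=0\}$ are the functions with
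\begin{equation}\label{char}
\|f\|_\omega^2=\|f\|_p^p=\ell^p .
\end{equation}
By Lemma \ref{lem-compact}(1) they all solve \eqref{ell}, so they are exactly the ground states.
\end{proof}

\begin{lemma}\label{lem-decay}
If $\phi\in\Gc(\omega)$, then $\phi\in\Sigma_A$ and $H(\phi)=0$.
\end{lemma}

\begin{proof}
We use an Agmon-type weight. Choose $r$ with $\|\phi\|_{L^p(|x|>r)}^\alpha\le\frac12\ell^\alpha$, and put $w=\min\{(|x|-r)_+,L\}$. Testing \eqref{ell} with $w^2\phi$, and using H\"older's inequality and \eqref{sob}, we get
\[
\|w\phi\|_\omega^2=\int|\phi|^\alpha|w\phi|^2+\int|\nabla w|^2|\phi|^2\le\tfrac12\|w\phi\|_\omega^2+M(\phi).
\]
Thus $(\omega+|b|)\|w\phi\|_2^2\le2M(\phi)$, and letting $L\to\infty$ gives $\phi\in\Sigma_A$. Since $F$ is constant along $e^{i\omega t}\phi$, \eqref{virial} gives $H(\phi)=0$.
\end{proof}

From now on $1<\beta<3$ and $\phi\in\Gc(\omega)$. We write $X_\phi,Y_\phi,N_\phi$ for the values of $X,Y,N$ at $\phi$. The scaling $f\mapsto f^\lambda$ preserves $M$ and $R$, and it multiplies $X,Y,N$ by $\lambda^2,\lambda^{-2},\lambda^{2\beta}$ respectively. Hence
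\[
2E_0(\phi^\lambda)=G(\lambda^2),\qquad G(s)=sX_\phi+s^{-1}Y_\phi-s^\beta N_\phi,
\]
and $S_\omega(\phi^\lambda)-E_0(\phi^\lambda)$ does not depend on $\lambda$. We have $G'(1)=H(\phi)=0$, so the hypothesis of Theorem \ref{theo-insta} is $G''(1)\le0$. These two facts read
\begin{equation}\label{hyp}
X_\phi=Y_\phi+\beta N_\phi,\qquad 2Y_\phi\le\beta(\beta-1)N_\phi .
\end{equation}

\begin{lemma}\label{lem-key}
Assume \eqref{hyp}. Let $f\in\Sigma_A$ satisfy $M(f)=M(\phi)$, $R(f)=R(\phi)$ and $E_0(f)<E_0(\phi)$. Then $N(f)\ne N_\phi$. If $N(f)>N_\phi$, then $H(f)\le2\big(E_0(f)-E_0(\phi)\big)$.
\end{lemma}

\begin{proof}
Write $X,Y,N$ for the values at $f$, and define $s>0$ by $N=s^\beta N_\phi$. For $\lambda=s^{-1/2}$ we have $\|f^\lambda\|_p=\|\phi\|_p$. So $\|f^\lambda\|_\omega\ge\|\phi\|_\omega$ by \eqref{sob} and \eqref{char}, and the terms in $M$ and $R$ cancel from this inequality. Together with the energy assumption, we obtain
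\[
X+s^2Y\ge s(X_\phi+Y_\phi),\qquad X+Y<X_\phi+Y_\phi+(s^\beta-1)N_\phi .
\]
Subtracting, and using $X_\phi=Y_\phi+\beta N_\phi$, gives
\[
(s^2-1)(Y_\phi-Y)<(s-1)^2Y_\phi+\big(s^\beta-1-\beta(s-1)\big)N_\phi .
\]
This excludes $s=1$.

Let $s>1$. Since $\beta<3$, Taylor's formula gives $s^\beta-1-\beta(s-1)\le\frac12\beta(\beta-1)s(s-1)^2$. By \eqref{hyp}, the right-hand side above is then at most $\frac12\beta(\beta-1)(1+s)(s-1)^2N_\phi$. Dividing by $s^2-1$, and using $\beta(s-1)\le s^\beta-1$, we find
\[
2(Y_\phi-Y)\le\beta(\beta-1)(s-1)N_\phi\le(\beta-1)(N-N_\phi).
\]
By \eqref{def-H}, this says that $H(f)-2E_0(f)\le H(\phi)-2E_0(\phi)$. Since $H(\phi)=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-insta}]
The first assertion is in Lemma \ref{lem-decay}. For $s>1$, \eqref{hyp} gives
\[
G''(s)=2s^{-3}Y_\phi-\beta(\beta-1)s^{\beta-2}N_\phi<0 .
\]
As $G'(1)=0$, it follows that $E_0(\phi^\lambda)<E_0(\phi)$ for $\lambda>1$. Also $N(\phi^\lambda)>N_\phi$.

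Let $u$ be the solution with data $\phi^\lambda$. By the conservation of $M$, $R$ and $E_0$, Lemma \ref{lem-key} applies to $u(t)$ for every $t$. By continuity $N(u(t))>N_\phi$, and therefore
\[
H(u(t))\le2\big(E_0(\phi^\lambda)-E_0(\phi)\big)<0\qquad\text{for all }t\in[0,T^*).
\]
Hence $T^*<\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGLM} X. An, L. Guo, X. Luo, and R. Molle, {\it Qualitative analysis of energy ground states for magnetic focusing Gross-Pitaevskii equations}, arXiv:2608.28392.

\bibitem{AHS} J. Avron, I. Herbst, and B. Simon, {\it Schr\"odinger operators with magnetic fields I. General interactions}, Duke Math. J. 45 (1978), 847--883.

\bibitem{Banica} V. Banica, {\it Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004), 139--170.

\bibitem{BBJV} J. Bellazzini, N. Boussa\"id, L. Jeanjean, and N. Visciglia, {\it Existence and stability of standing waves for supercritical NLS with a partial confinement}, Comm. Math. Phys. 353 (2017), 229--251.

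\bibitem{CE} T. Cazenave and M. J. Esteban, {\it On the stability of stationary states for nonlinear Schr\"odinger equations with an external magnetic field}, Mat. Apl. Comput. 7 (1988), 155--168.

\bibitem{CL} T. Cazenave and P.-L. Lions, {\it Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982), 549--561.

\bibitem{Dinh} V. D. Dinh, {\it The 3D nonlinear Schr\"odinger equation with a constant magnetic field revisited}, arXiv:2201.02690.

\bibitem{DST} S. Dovetta, E. Serra, and P. Tilli, {\it Action versus energy ground states in nonlinear Schr\"odinger equations}, Math. Ann. 385 (2023), 1545--1576.

\bibitem{DR} T. Duyckaerts and S. Roudenko, {\it Going beyond the threshold: scattering and blow-up in the focusing NLS equation}, Comm. Math. Phys. 334 (2015), 1573--1615.

\bibitem{EL} M. J. Esteban and P.-L. Lions, {\it Stationary solutions of nonlinear Schr\"odinger equations with an external magnetic field}, in Partial differential equations and the calculus of variations I, Birkh\"auser, 1989, 401--449.

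\bibitem{Glassey} R. T. Glassey, {\it On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977), 1794--1797.

\bibitem{Ribeiro} J. M. Gon\c calves Ribeiro, {\it Finite time blow-up for some nonlinear Schr\"odinger equations with an external magnetic field}, Nonlinear Anal. 16 (1991), 941--948.

\bibitem{HR} J. Holmer and S. Roudenko, {\it A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. 282 (2008), 435--467.

\bibitem{KL} T. F. Kieffer and M. Loss, {\it Non-linear Schr\"odinger equation in a uniform magnetic field}, in Partial differential equations, spectral theory, and mathematical physics, EMS Press, 2021; arXiv:2010.12961.

\bibitem{LL} E. H. Lieb and M. Loss, {\it Analysis}, 2nd edition, Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{Lions} P.-L. Lions, {\it The concentration-compactness principle in the calculus of variations. The locally compact case, parts I and II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

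\bibitem{Ohta} M. Ohta, {\it Strong instability of standing waves for nonlinear Schr\"odinger equations with harmonic potential}, Funkcial. Ekvac. 61 (2018), 135--143.

\bibitem{SH} L. Song and H. Hajaiej, {\it A new method to prove the existence, non-existence, multiplicity, uniqueness, and orbital stability/instability of standing waves for NLS with partial confinement}, arXiv:2211.10058.

\bibitem{Weinstein} M. I. Weinstein, {\it Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983), 567--576.

\end{thebibliography}
\end{document}
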